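\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\tU}{\tilde U}
\newcommand{\tn}{\tilde n}
\newcommand{\tq}{\tilde q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Large perturbations of traveling waves in a chemotaxis model]
{A short proof of global existence and contraction for large perturbations of traveling waves in a chemotaxis model}
\author{Claude}
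\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional hyperbolic-parabolic system obtained from a Keller-Segel model with logarithmic sensitivity. Choi, Kang and Vasseur proved that every $H^1$-perturbation of a weak traveling wave, with density bounded away from zero, generates a global solution whose weighted relative entropy contracts up to a shift. Their argument combines the contraction theorem of Choi, Kang, Kwon and Vasseur with a De Giorgi iteration. We give a short and self-contained proof of the whole statement, including the contraction. Writing the entropy in terms of the square root of the density removes the need for truncation, and the nonlinear Poincar\'e inequality behind the method follows from the Cauchy-Schwarz inequality for a covariance. Global existence then requires only two energy estimates and the heat kernel.
\end{abstract}

\maketitle
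\tableofcontents

\section{Introduction and main theorem}

This paper concerns the system
\begin{equation}\label{nq}
\begin{aligned}
\pa_t n-\pa_x(nq)&=\pa_{xx}n,\\
\pa_t q-\pa_x n&=0,\qquad x\in\R,\quad t>0,
\end{aligned}
\end{equation}
whose origin in chemotaxis is recalled in Subsection \ref{sub_model}. Our purpose is to give an elementary proof of the theorem of Choi-Kang-Vasseur \cite{CKV} on large perturbations of its traveling waves.

\subsection{Traveling waves of \eqref{nq}}
Given $n_->n_+>0$ and $q_-\in\R$, set
\begin{equation}\label{RH}
\eps:=n_--n_+,\qquad \s:=\frac{-q_-+\sqrt{q_-^2+4n_+}}{2}>0,\qquad q_+:=q_-+\frac{\eps}{\s}.
\end{equation}
There is a traveling wave $\hat U(t,x)=(\hat n,\hat q)(t,x):=\tU(x-\s t)$ whose profile $\tU=(\tn,\tq)$ tends to $(n_\pm,q_\pm)$ at $\pm\infty$ (see \cite{WH,LW}). Indeed, since $\s^2+\s q_-=n_+$, one integration reduces the equations for the profile to
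\begin{equation}\label{profile}
\s(\s+\tq)=n_++n_--\tn,\qquad \tn'+(\s+\tq)\tn=j:=\frac{n_+n_-}{\s}.
\end{equation}
Eliminating $\tq$ leaves a logistic equation:
\begin{equation}\label{logistic}
y:=\frac{n_--\tn}{\eps}\qquad\mbox{satisfies}\qquad y'=\frac{\eps}{\s}\,y(1-y).
\end{equation}
Thus $y$ is an increasing diffeomorphism of $\R$ onto $(0,1)$, and all derivatives of $\tU$ decay exponentially.

Li-Wang \cite{LW} proved that these waves are stable under small perturbations of mean zero. The theorem below imposes neither condition on the perturbation, but it requires the wave to be weak.

\subsection{Global existence and contraction}
The relative entropy of $U=(n,q)$, $n>0$, with respect to $\tU$ is
\[
\eta(U|\tU):=n\log\frac{n}{\tn}-(n-\tn)+\frac{|q-\tq|^2}{2}.
\]
It satisfies $0\le\eta(U|\tU)\le C|U-\tU|^2$. For $\lambda>0$, we use the weight
\begin{equation}\label{def_a}
a:=1+\frac{\lambda}{\eps}(n_--\tn)=1+\lambda y.
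\end{equation}
By a \emph{solution on $[0,T_0)$}, where $0<T_0\le\infty$, we always mean a solution $U=(n,q)$ of \eqref{nq} such that, for every $T<T_0$,
\begin{equation}\label{class}
n-\hat n\in C([0,T];H^1(\R))\cap L^2(0,T;H^2(\R)),\qquad q-\hat q\in C([0,T];H^1(\R)).
\end{equation}
The following is \cite[Theorem 1.1]{CKV}.

\begin{theorem}\label{main}
Each $(n_-,q_-)\in\R^+\times\R$ determines constants $\kappa\in(0,\min\{n_-/15,1/8\})$ and $C>0$ with the following property.

Let $\tU$ be a profile as above with $0<\eps<\kappa$, and let $\eps/\sqrt\kappa\le\lambda\le\sqrt\kappa$. Suppose that $U_0=(n_0,q_0)$ satisfies
\[
U_0-\tU\in H^1(\R),\qquad 0<\frac1{n_0}\in L^\infty(\R),
\]
and put $E_0:=\int_\R\eta(U_0|\tU)\,dx$.

\noindent{\bf (i) Global existence:} There is exactly one solution $U$ on $[0,\infty)$ with $U|_{t=0}=U_0$. It satisfies $0<1/n\in L^\infty((0,T)\times\R)$ for every $T>0$.

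\noindent{\bf (ii) Contraction:} There is a shift $X\in W^{1,1}_{loc}([0,\infty))$ with $X(0)=0$ such that, for all $t\ge0$,
\begin{equation}\label{contraction}
\begin{aligned}
&\int_\R a(x-\s t)\,\eta\big(U(t,x-X(t))|\tU(x-\s t)\big)\,dx\\
&\quad+\sqrt\kappa\int_0^t\!\!\int_\R a(x-\s\tau)\,n(\tau,x-X(\tau))\Big|\pa_x\log\frac{n(\tau,x-X(\tau))}{\tn(x-\s\tau)}\Big|^2dx\,d\tau\\
&\le\int_\R a\,\eta(U_0|\tU)\,dx.
\end{aligned}
\end{equation}
Moreover, for some function $f\ge0$, which is strictly positive if $E_0>0$,
\begin{equation}\label{shift}
|\dot X(t)-\s|\le\frac1{\eps^2}\big(f(t)+CE_0+1\big)\quad\mbox{for a.e. }t,\qquad \|f\|_{L^1(0,\infty)}\le C\frac{\lambda}{\eps}E_0.
\end{equation}
\end{theorem}

We prove the theorem in Section \ref{sec_main}.

\begin{remark}
The proof gives slightly more. The shift is $C^1$, the factor $\sqrt\kappa$ in \eqref{contraction} can be replaced by $1/40$, and \eqref{shift} improves to \eqref{shift_better} below.
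\end{remark}

\begin{remark}
As observed in \cite{CKV}, the case $n_-<n_+$ and the case of a general viscosity $\nu>0$ reduce to this one. One passes to $(n,-q)(t,-x)$ and to $U(\nu t,\nu x)$, respectively.
\end{remark}

In \cite{CKV}, both parts rest on the \emph{a priori} contraction theorem of Choi-Kang-Kwon-Vasseur \cite{CKKV}. That paper adapts the method of weights and shifts of Kang-Vasseur \cite{KV21}, which is built on the relative entropy of Dafermos \cite{Daf} and DiPerna \cite{DiP}. For small perturbations, see \cite{KMV} for a streamlined account of the method and \cite{LWYY} for an application to \eqref{nq} on a half-line. For large perturbations of Navier-Stokes shocks, Mei-Yuan \cite{MY} obtain the contraction of a different functional, defined by minimization. For large solutions of \eqref{nq} around a constant state, see \cite{GXZZ,LPZ}.

\subsection{Ideas of proof}
We keep the framework of \cite{KV21,CKKV}, although we use none of their results. The derivative of the weighted entropy consists of a term $\dot X\cY$, a term $\cB$ without a sign, and the dissipation. The shift compensates for $\cB$ unless $\cY$ is small. When $\cY$ is small, the perturbation is of size $\eps/\lambda$ in $L^2(dy)$, and an expansion to third order leads to a nonlinear Poincar\'e inequality. This scheme, the weight \eqref{def_a} and the variable $y$ all come from those papers. We simplify the argument at three places.

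First, the expansion in \cite{CKKV} is valid only where $n/\tn$ is close to $1$. The density is therefore truncated, and its remaining values need a separate series of estimates. We expand instead in
\[
w=2\big(\sqrt{n/\tn}-1\big).
\]
It is standard, and used in \cite{CKV}, that the dissipation is a Dirichlet integral of $w$. The point here is that the Taylor remainders are bounded by powers of $w$ for all values of $n$, and a Sobolev inequality controls these powers by the dissipation. No truncation is needed.

Second, the nonlinear Poincar\'e inequality is proved in \cite{KV21} through a sharp pointwise estimate and a constrained minimization of a polynomial. We obtain the version we need in a few lines, by applying the Cauchy-Schwarz inequality to the covariance of $w$ and $w^2+2\delta w$ (Lemma \ref{lem_cubic}).

Third, to pass from contraction to global existence, \cite{CKV} removes the shift from the whole entropy, bounds $q$ in $L^\infty$ through the equation for $n-\pa_xq$, and applies a De Giorgi lemma to $n$ and to $1/n$. We use only the $L^2$ bound on $q-\hat q$. With this bound the energy estimates become linear, as they do around a constant state (cf.\ \cite{GXZZ,LPZ}). Vacuum is excluded by completing a square in the equation for $\log n$, which is the classical Hopf-Cole substitution. A reader who takes the theorem of \cite{CKKV} for granted, as \cite{CKV} does, needs only Subsection \ref{sub_lower}, Sections \ref{sec_main} and \ref{sec_H1}, and Appendix \ref{app_local}.

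\subsection{The underlying chemotaxis model}\label{sub_model}
In the Keller-Segel system \cite{KS}
\[
\pa_tn=\pa_{xx}n-\pa_x(n\,\pa_x\log c),\qquad \pa_tc=-nc,
\]
cells of density $n$ consume a chemical of concentration $c$ and move up its gradient. In models of tumour angiogenesis, these are endothelial cells and a growth factor. Setting $q=-\pa_x\log c$ gives \eqref{nq}.

\section{Preliminaries}

This section collects the elementary facts on which the proof relies.

\subsection{Pointwise inequalities}

\begin{lemma}\label{lem_point}
For $u>0$, let $h:=u\log u-u+1$ and $w:=2(\sqrt u-1)$, so that $u-1=w+w^2/4$. Then, with an absolute constant $C$,
\[
h\ge\frac{w^2}{4},\qquad \Big|h-\frac{w^2}{2}\Big|=\Big|u\log u-w-\frac34w^2\Big|\le C|w|^3,\qquad \Big|h-\frac{w^2}{2}-\frac{w^3}{12}\Big|\le Cw^4.
\]
\end{lemma}

\begin{proof}
With $s=1+w/2$ we have $h=2s^2\log s-s^2+1$. The inequality $s\log s\ge s-1$ gives $h\ge(s-1)^2=w^2/4$. Since $dh/dw=2s\log s$, the Taylor expansion of $h$ at $w=0$ is $w^2/2+w^3/12+O(w^4)$. This proves the two upper bounds near $w=0$. They extend to all $w>-2$, because $h$ is continuous on $[-2,\infty)$ and is $O(w^2\log w)$ as $w\to\infty$.
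\end{proof}

\subsection{Poincar\'e type inequalities}
For a function $\varphi$ on $(0,1)$, write
\[
\|\varphi\|:=\|\varphi\|_{L^2(0,1)},\qquad \bar\varphi:=\int_0^1\varphi\,dy,\qquad \cD(\varphi):=\int_0^1y(1-y)|\pa_y\varphi|^2dy.
\]
We call $\varphi$ \emph{admissible} if it is bounded and locally absolutely continuous, and $\cD(\varphi)<\infty$. A polynomial in an admissible function is admissible.

\begin{lemma}\label{lem_poincare}
Every admissible $\varphi$ satisfies
\begin{align}
\|\varphi-\bar\varphi\|^2&\le\frac12\cD(\varphi),\label{P2}\\
\|\varphi-\bar\varphi\|&\le\int_0^1\sqrt{y(1-y)}\,|\pa_y\varphi|\,dy.\label{P1}
\end{align}
\end{lemma}

Both inequalities are classical. They are the axisymmetric cases of the spectral gap inequality and of the isoperimetric Sobolev inequality on the two-sphere. The use of \eqref{P2} for viscous shocks goes back to \cite{KV17,KV21}. Direct proofs are given in Appendix \ref{app_poincare}.

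The next lemma takes the place of the nonlinear Poincar\'e inequality of \cite{KV21}.

\begin{lemma}\label{lem_cubic}
Let $w$ be admissible and $\delta>0$. Put
\[
K:=\big(\|w\|^2+\cD(w)\big)^{1/2},\qquad m:=\int_0^1(w^2+2\delta w)\,dy.
\]
Then
\begin{equation}\label{powers}
\|w^2\|\le3\|w\|K,\qquad \|w^3\|\le12\|w\|K^2,
\end{equation}
and
\begin{equation}\label{cubic}
\int_0^1(w^3+2\delta w^2)\,dy\le\sqrt2\,\delta\,\cD(w)+\Big(1+\frac{\|w\|}{\delta}\Big)|m|K.
\end{equation}
\end{lemma}

\begin{proof}
For $k=2,3$, apply \eqref{P1} to $w^k$ and use the Cauchy-Schwarz inequality:
\[
\|w^k\|\le\|w^{k-1}\|\,\|w\|+k\|w^{k-1}\|\sqrt{\cD(w)}\le(k+1)\|w^{k-1}\|K.
\]
This gives \eqref{powers}.

Next let $\varphi:=w^2+2\delta w$, so that $\bar\varphi=m$ and $\pa_y\varphi=2(w+\delta)\pa_yw$. Since $\|w+\delta\|=\sqrt{\delta^2+m}\le\delta+|m|/(2\delta)$, \eqref{P1} yields $\|\varphi-m\|\le(2\delta+|m|/\delta)\sqrt{\cD(w)}$. Therefore
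\[
\int_0^1w\varphi\,dy=\int_0^1(w-\bar w)(\varphi-m)\,dy+m\bar w
\le\Big(2\delta+\frac{|m|}{\delta}\Big)\|w-\bar w\|\sqrt{\cD(w)}+|m|K.
\]
To get \eqref{cubic}, bound $\|w-\bar w\|$ by \eqref{P2} in the term with $2\delta$, and by $\|w\|$ in the term with $|m|/\delta$.
\end{proof}

\subsection{A lower bound on the density}\label{sub_lower}

\begin{lemma}\label{lem_lower}
Let $U$ be a solution on $[0,T_0)$ with $\inf n_0>0$. Let $T<T_0$ and $M:=\|q\|_{L^\infty((0,T)\times\R)}$, which is finite by \eqref{class}. Then
\begin{equation}\label{lower}
n(t,x)\ge(\inf n_0)\exp\Big(-\frac{M^2t}{4}-2M\sqrt{t/\pi}\Big)\qquad\mbox{on }[0,T]\times\R.
\end{equation}
\end{lemma}

\begin{proof}
The function $t\mapsto\inf_xn(t,x)$ is continuous. Consider any interval $[0,T']\subset[0,T]$ on which it is positive. There $\ell:=\log n$ is bounded, and
\[
\pa_t\ell-\pa_{xx}\ell=|\pa_x\ell|^2+q\,\pa_x\ell+\pa_xq\ge-\frac{M^2}{4}+\pa_xq.
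\]
The middle expression is in $L^2((0,T')\times\R)$ by \eqref{class}, so Duhamel's formula applies. The heat kernel $\Phi_t$ is positive, has mass one, and satisfies $\|\pa_x\Phi_t\|_{L^1}=(\pi t)^{-1/2}$. Hence
\[
\ell(t,x)\ge\inf\log n_0-\frac{M^2t}{4}-M\int_0^t\frac{d\tau}{\sqrt{\pi(t-\tau)}},
\]
which is \eqref{lower} on $[0,T']$. By continuity, $\inf_xn(t,x)$ cannot have a first zero in $[0,T]$, so we may take $T'=T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_main}

We state three propositions and deduce the theorem from them.

\subsection{Local existence}

\begin{proposition}\label{prop_local}
If $U_0-\tU\in H^1(\R)$, there is a unique maximal solution $U$ with datum $U_0$, defined on some $[0,T_0)$. If $T_0<\infty$, then $\sup_{t<T_0}\|U(t)-\hat U(t)\|_{H^1}=\infty$.
\end{proposition}

This is the usual fixed point argument, which we write out in Appendix \ref{app_local}.

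\subsection{\emph{A priori} estimates}

\begin{proposition}\label{prop_contraction}
Given $(n_-,q_-)$, there is $C>0$ such that the following holds for all sufficiently small $\kappa$. Let $\tU,\lambda,U_0$ be as in Theorem \ref{main}, and let $U$ be a solution on $[0,T_0)$ with datum $U_0$. Then there are $X\in C^1([0,T_0))$ with $X(0)=0$ and $f\ge0$ such that \eqref{contraction} holds for $t<T_0$ with $1/40$ in place of $\sqrt\kappa$, and
\begin{equation}\label{shift_better}
|\dot X-\s|\le\frac{f+1}{\eps^2},\qquad \|f\|_{L^1(0,T_0)}\le C\lambda E_0.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop_H1}
Let $U$ be a solution on $[0,T_0)$ with $T_0<\infty$. If $q-\hat q$ is bounded in $L^2(\R)$ on $[0,T_0)$, then $U-\hat U$ is bounded in $H^1(\R)$ on $[0,T_0)$.
\end{proposition}

These are proved in Sections \ref{sec_contraction} and \ref{sec_H1}.

\subsection{Proof of Theorem \ref{main}}
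Fix $\kappa<\min\{n_-/15,1/1600\}$ small enough for Proposition \ref{prop_contraction}. Let $U$ be the maximal solution, defined on $[0,T_0)$, and let $X$ be the shift given by that proposition. Since $1\le a\le2$, the contraction implies
\begin{align*}
\|q(t)-\hat q(t)\|_{L^2}&\le\|q(t,\cdot-X(t))-\hat q(t)\|_{L^2}+\|\tq-\tq(\cdot-X(t))\|_{L^2}\\
&\le2\sqrt{E_0}+|X(t)|\,\|\tq'\|_{L^2}.
\end{align*}
If $T_0$ were finite, $X$ would be bounded on $[0,T_0)$ by \eqref{shift_better}. Proposition \ref{prop_H1} would then contradict Proposition \ref{prop_local}. Hence $T_0=\infty$, and Lemma \ref{lem_lower} completes the proof of (i).

Part (ii) is now Proposition \ref{prop_contraction} with $T_0=\infty$, because $\sqrt\kappa\le1/40$ and $\eps\le1$. Adding $\lambda E_0e^{-t}$ to $f$ makes it strictly positive when $E_0>0$. \qed

\section{Proof of Proposition \ref{prop_contraction}}\label{sec_contraction}

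In this section, $C$ and the constants in $O(\cdot)$ depend only on $(n_-,q_-)$. We assume $\kappa<n_-/15$, so that $C^{-1}\le\s\le C$. Set
\[
\delta:=\frac{\eps}{\lambda n_-},\qquad \mu:=\lambda+\delta,\qquad \beta:=\frac{n_-}{\s^2},\qquad \Lambda:=\frac{\lambda n_-^2}{\s}.
\]
Since $\mu\le(1+1/n_-)\sqrt\kappa$, we may take $\mu$ as small as we need, and in particular $\mu\le1/2$. The two coefficients
\[
\rho:=\frac{\tn}{n_-}=1-\lambda\delta y,\qquad b:=\rho\,\big(1+\lambda\delta(3y-2)\big)
\]
are both $1+O(\lambda\delta)$, while $a=1+O(\lambda)$.

\subsection{Evolution of the weighted relative entropy}
Let $\cH$ be the set of pairs $V=(n,q)$ of functions of $\xi\in\R$ with $V-\tU\in H^1(\R)$ and $\inf n>0$, equipped with the $H^1$ distance. To $V\in\cH$ we associate
\[
u:=\frac{n}{\tn},\qquad z:=-\frac{\s}{n_-}(q-\tq),
\]
and $h,w$ as in Lemma \ref{lem_point}. We also regard these as functions of $y\in(0,1)$. By \eqref{logistic},
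\begin{equation}\label{Dw}
\cD(w)=\frac{\s}{\eps}\int_\R|\pa_\xi w|^2d\xi,
\end{equation}
so $w$ is admissible. Define
\begin{align*}
\cY(V)&:=\int_0^1\Big(\rho h+\frac\beta2z^2+\delta a\,(u-1+\beta z)\Big)dy,\\
\cB(V)&:=\int_0^1\Big(\rho z\,u\log u-bh-\frac{z^2}{2}+\delta az(u-1)\Big)dy,\\
\cG(V)&:=\int_\R an\,|\pa_\xi\log u|^2d\xi=n_-\int_\R a\rho\,|\pa_\xi w|^2d\xi.
\end{align*}
These functionals and $\cD(w)$ are continuous on $\cH$. Since $a\rho=1+\lambda y(1-\delta a)\ge1$, \eqref{Dw} gives
\begin{equation}\label{GD}
\cG(V)\ge\Lambda\delta\,\cD(w).
\end{equation}
The next identity is \cite[Lemma 2.3]{CKKV} in our variables, after one more integration by parts.

\begin{lemma}\label{lem_identity}
Let $U$ be a solution on $[0,T_0)$ with $\inf n_0>0$, let $X\in C^1([0,T_0))$, and put $V(t,\xi):=U(t,\xi+\s t-X(t))$. Then
\begin{equation}\label{identity}
\frac{d}{dt}\int_\R a\,\eta(V|\tU)\,d\xi=\lambda n_-\dot X\,\cY(V)+\Lambda\cB(V)-\cG(V).
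\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_lower}, $V(t)\in\cH$. Write $V=(n,q)$, $p:=q-\tq$ and $\eta:=\eta(V|\tU)=\tn h+p^2/2$. By \eqref{nq} and \eqref{profile},
\begin{align*}
\pa_tn+\dot X\pa_\xi n&=\pa_\xi\big(\pa_\xi n+(\s+q)n\big)=\pa_\xi\big(\tn\,\pa_\xi u+ju+\tn up\big),\\
\pa_tq+\dot X\pa_\xi q&=\pa_\xi(\s q+n)=\pa_\xi\big(\s p+\tn(u-1)\big).
\end{align*}
Multiply the first equation by $\log u$ and the second by $p$, and add. The terms $\mp\tn p\,\pa_\xi u$ cancel. Using $\tq'=-\tn'/\s$, we find
\[
\pa_t\eta+\dot X\Big(\pa_\xi\eta+\tn'\Big(u-1-\frac p\s\Big)\Big)=\pa_\xi F-n|\pa_\xi\log u|^2+\tn'p(u-1),
\]
where
\[
F:=\tn\,\pa_\xi h+jh+\tn p\,u\log u+\frac\s2p^2.
\]
By \eqref{class} and Lemma \ref{lem_lower}, $\eta$, $F$ and all terms of this equation are integrable on $(0,T)\times\R$ for $T<T_0$. We may therefore multiply by $a$ and integrate by parts:
\begin{align*}
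\frac{d}{dt}\int_\R a\eta\,d\xi&=\dot X\int_\R\Big(a'\eta-a\tn'\Big(u-1-\frac p\s\Big)\Big)d\xi-\cG(V)\\
&\quad-\int_\R\Big(\big(ja'-(a'\tn)'\big)h+a'\tn p\,u\log u+\frac\s2a'p^2-a\tn'p(u-1)\Big)d\xi.
\end{align*}
From \eqref{profile} and \eqref{logistic} we have $j-\tn'=\tn(n_--\eps+\eps y)/\s$ and $a''=\eps(1-2y)a'/\s$. Hence
\[
ja'-(a'\tn)'=\frac{a'\tn}{\s}\big(n_-+\eps(3y-2)\big)=\frac{n_-^2}{\s}\,b\,a'.
\]
Substituting $a'd\xi=\lambda\,dy$, $\tn'd\xi=-\lambda\delta n_-\,dy$ and $p=-n_-z/\s$ gives \eqref{identity}.
\end{proof}

\subsection{Bound on $\cB$ when $\cY$ is small}

\begin{lemma}\label{lem_main}
If $\kappa$ is small enough, every $V\in\cH$ with $|\cY(V)|\le\delta^2$ satisfies
\[
\cB(V)\le\frac{39}{40}\,\delta\,\cD(w)+\frac C\delta\,\cY(V)^2.
\]
\end{lemma}

\begin{proof}
Let $K$ and $m$ be as in Lemma \ref{lem_cubic}, and put $g:=z-w$.

\smallskip
{\bf Step 1 (Size of the perturbation).}
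By Lemma \ref{lem_point}, the integrand of $\cY$ is at least
\[
\frac\rho4w^2+\frac\beta2z^2-2\delta\Big(|w|+\frac{w^2}{4}+\beta|z|\Big)\ge\frac1C(w^2+z^2)-C\delta^2
\]
when $\delta$ is small. The hypothesis $|\cY|\le\delta^2$, followed by \eqref{powers}, therefore gives
\begin{equation}\label{size}
\|w\|+\|z\|\le C\delta,\qquad \|w^2\|\le C\delta K,\qquad \|w^3\|\le C\delta K^2.
\end{equation}

{\bf Step 2 (Expansion of $\cB$).}
By Lemma \ref{lem_point}, at every point of $(0,1)$ the integrand of $\cB$ equals
\begin{align*}
&z\Big(w+\frac34w^2\Big)-\frac{w^2}{2}-\frac{w^3}{12}-\frac{z^2}{2}+\delta zw+r\\
&\qquad=\frac23w^3+\delta w^2-\frac{g^2}{2}+g\Big(\frac34w^2+\delta w\Big)+r,
\end{align*}
where
\[
|r|\le C(|w|+|z|)\big(\lambda\delta|w|+\delta w^2+|w|^3\big).
\]
By \eqref{size}, we have $\|\frac34w^2+\delta w\|\le C\delta K$ and $\lambda\delta\|w\|+\delta\|w^2\|\le C\mu\delta K$. Also, $\|w\|+\|z\|$ is bounded both by $2K+\|g\|$ and by $C\delta$. We use the latter bound for the term $|w|^3$ in $r$, and the former for the other two:
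\[
\int_0^1|r|\,dy\le C(2K+\|g\|)\,\mu\delta K+C\delta^2K^2.
\]
Consequently
\begin{equation}\label{B_exp}
\cB\le\int_0^1\Big(\frac23w^3+\delta w^2\Big)dy-\frac12\|g\|^2+C\delta K(\mu K+\|g\|).
\end{equation}

{\bf Step 3 (Expansion of $\cY$).}
By Lemma \ref{lem_point} and $z^2=w^2+g(w+z)$, the integrand of $\cY$ equals
\[
\frac{1+\beta}{2}(w^2+2\delta w)+O\Big(\lambda\delta|w|+\delta w^2+|w|^3+|g|\,(\delta+|w|+|z|)\Big).
\]
By \eqref{size}, $\int_0^1w^2dy\le C\delta K$ and $\int_0^1|w|^3dy\le\|w\|\,\|w^2\|\le C\delta^2K$. Integrating, we obtain
\begin{equation}\label{Y_exp}
|m|\le2|\cY|+C\delta(\mu K+\|g\|).
\end{equation}

{\bf Step 4 (Absorption).}
Multiply \eqref{cubic} by $2/3$. Since $\|w\|\le C\delta$ and $2\sqrt2/3<19/20$,
\begin{align*}
\int_0^1\Big(\frac23w^3+\delta w^2\Big)dy&\le\frac{2\sqrt2}{3}\,\delta\,\cD(w)-\frac\delta3\|w\|^2+C|m|K\\
&\le\delta\,\cD(w)-\frac{\delta}{20}K^2+C|m|K.
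\end{align*}
Insert this and \eqref{Y_exp} into \eqref{B_exp}, and then use Young's inequality:
\begin{align*}
\cB&\le\delta\,\cD(w)-\frac{\delta}{20}K^2-\frac12\|g\|^2+C|\cY|K+C\delta K(\mu K+\|g\|)\\
&\le\delta\,\cD(w)-\Big(\frac1{30}-C\mu\Big)\delta K^2+\frac C\delta\cY^2.
\end{align*}
For small $\kappa$ we have $1/30-C\mu\ge1/40$. The lemma follows because $K^2\ge\cD(w)$.
\end{proof}

\subsection{Construction of the shift}
On $\cH$, define
\[
\cR:=\Big(\cB-\frac{39}{40}\,\delta\,\cD(w)\Big)_+,\qquad
\cS:=\begin{cases}-\dfrac{2n_-}{\s}\,\dfrac{\cR}{\cY}&\mbox{if }\cY\ne0,\\[2mm] 0&\mbox{if }\cY=0.\end{cases}
\]
Where $|\cY|\le\delta^2$, Lemma \ref{lem_main} gives $\cR\le C\cY^2/\delta$, and thus $|\cS|\le C|\cY|/\delta$. It follows that $\cS$ is continuous on all of $\cH$, and that everywhere
\begin{equation}\label{S_prop}
\lambda n_-\cS\,\cY=-2\Lambda\cR,\qquad |\cS|\le C\delta+\frac{C}{\delta^2}\cR.
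\end{equation}

The map $(t,x_0)\mapsto U(t,\cdot+\s t-x_0)$ is continuous from $[0,T_0)\times\R$ into $\cH$. For each $T<T_0$, its composition with $\cS$ is bounded on $[0,T]\times\R$, since $\cR\le|\cB|$ and $U\in L^\infty((0,T)\times\R)$. Peano's theorem, applied on successive compact time intervals, gives $X\in C^1([0,T_0))$ with
\[
\dot X(t)=\cS(V(t)),\qquad V(t):=U(t,\cdot+\s t-X(t)),\qquad X(0)=0.
\]

\subsection{Conclusion}
The definition of $\cR$ and \eqref{GD} imply $\Lambda\cB\le\Lambda\cR+\frac{39}{40}\cG$. For the shift just constructed, \eqref{identity} and \eqref{S_prop} then yield
\[
\frac{d}{dt}\int_\R a\,\eta(V|\tU)\,d\xi+\frac1{40}\cG(V)+\Lambda\cR(V)\le0.
\]
Integrating in time and setting $\xi=x-\s t$, we obtain \eqref{contraction} with the factor $1/40$. We also obtain $\lambda\int_0^{T_0}\cR(V)\,dt\le CE_0$. Finally, by \eqref{S_prop} and $\eps/\delta=\lambda n_-$,
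\[
\eps^2|\dot X-\s|\le\eps^2(\s+C\delta)+C\lambda^2\cR(V)\le1+C\lambda^2\cR(V)
\]
for small $\kappa$. This is \eqref{shift_better} with $f:=C\lambda^2\cR(V)$. \qed

\section{Proof of Proposition \ref{prop_H1}}\label{sec_H1}

The perturbation $(N,Q):=(n-\hat n,q-\hat q)$ solves
\begin{equation}\label{NQ}
\pa_tN-\pa_{xx}N=\pa_xP,\qquad \pa_tQ=\pa_xN,\qquad P:=NQ+\hat nQ+\hat qN.
\end{equation}
In this section, $C$ may depend on $\tU$, $U_0$, $T_0$ and $\sup_{t<T_0}\|Q(t)\|_{L^2}$, but not on $t$. We use the inequality $\|\varphi\|_{L^\infty}^2\le\|\varphi\|_{L^2}\|\pa_x\varphi\|_{L^2}$ on $\R$, once for $N$ and once for $\pa_xN$.

\subsection{Uniform bound on $\|N\|_{L^2}$}
Testing the first equation of \eqref{NQ} with $N$ gives
\begin{align*}
\frac{d}{dt}\|N\|_{L^2}^2+\|\pa_xN\|_{L^2}^2\le\|P\|_{L^2}^2&\le C\big(1+\|N\|_{L^2}^2+\|N\|_{L^\infty}^2\big)\\
&\le\frac12\|\pa_xN\|_{L^2}^2+C\big(1+\|N\|_{L^2}^2\big).
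\end{align*}
By Gr\"onwall's inequality,
\begin{equation}\label{L2}
\sup_{t<T_0}\|N(t)\|_{L^2}^2+\int_0^{T_0}\|N\|_{H^1}^2\,dt\le C.
\end{equation}

\subsection{Uniform bounds on $\|\pa_xN\|_{L^2}$ and $\|\pa_xQ\|_{L^2}$}
Let $A:=1+\|\pa_xN\|_{L^2}^2+\|\pa_xQ\|_{L^2}^2$. Test the first equation of \eqref{NQ} with $-\pa_{xx}N$, and the $x$-derivative of the second with $\pa_xQ$. Using \eqref{L2}, we get
\begin{align*}
\frac{dA}{dt}+\|\pa_{xx}N\|_{L^2}^2&\le\|\pa_xQ-\pa_xP\|_{L^2}^2\\
&\le C\big(\|\pa_xN\|_{L^\infty}^2\|Q\|_{L^2}^2+\|N\|_{L^\infty}^2\|\pa_xQ\|_{L^2}^2+A\big)\\
&\le\|\pa_{xx}N\|_{L^2}^2+C\big(1+\|N\|_{H^1}^2\big)A.
\end{align*}
The coefficient of $A$ is integrable on $(0,T_0)$ by \eqref{L2}. Hence $A$ is bounded on $[0,T_0)$, again by Gr\"onwall's inequality. \qed

\appendix

\section{Proof of Lemma \ref{lem_poincare}}\label{app_poincare}

By the Cauchy-Schwarz inequality and Fubini's theorem,
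\begin{align*}
\|\varphi-\bar\varphi\|^2&=\iint_{0<r<s<1}|\varphi(s)-\varphi(r)|^2\,dr\,ds\\
&\le\int_0^1|\varphi'(y)|^2\int_0^y\!\!\int_y^1(s-r)\,ds\,dr\,dy=\frac12\cD(\varphi).
\end{align*}
This is \eqref{P2}. Next, as $\varphi$ is bounded, integration by parts gives
\[
\varphi(y)-\bar\varphi=\int_0^1k(y,s)\varphi'(s)\,ds,\qquad k(y,s):=\begin{cases}s&\mbox{if }s<y,\\ s-1&\mbox{if }s>y.\end{cases}
\]
Since $\|k(\cdot,s)\|^2=s^2(1-s)+(1-s)^2s=s(1-s)$, Minkowski's integral inequality gives \eqref{P1}. \qed

\section{Proof of Proposition \ref{prop_local}}\label{app_local}

Let $(N_0,Q_0):=U_0-\tU$, $M_0:=\|(N_0,Q_0)\|_{H^1}$ and $T\le1$. Given $(N,Q)\in C([0,T];H^1)^2$, form $P$ as in \eqref{NQ} and define $(N^*,Q^*)$ by
\[
\pa_tN^*-\pa_{xx}N^*=\pa_xP,\qquad N^*(0)=N_0,\qquad Q^*(t):=Q_0+\int_0^t\pa_xN^*\,d\tau.
\]
The energy estimate for the heat equation gives
\[
\|(N^*,Q^*)\|_{C([0,T];H^1)}+\|N^*\|_{L^2(0,T;H^2)}\le C_0\big(M_0+\sqrt T\,\|P\|_{C([0,T];H^1)}\big)
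\]
with an absolute constant $C_0$. Recall that $H^1(\R)$ is an algebra and that $\tU\in W^{1,\infty}(\R)$. On the ball of radius $R$ in $C([0,T];H^1)^2$, the map $(N,Q)\mapsto(N^*,Q^*)$ is therefore bounded by $C_0M_0+C\sqrt T(1+R)R$ and has Lipschitz constant at most $C\sqrt T(1+R)$. Here $C$ depends only on $\|\tU\|_{W^{1,\infty}}$.

Take $R=C_0M_0+1$ and $T$ small in terms of $R$. The map is then a contraction of the ball, and its fixed point solves \eqref{NQ} in the class \eqref{class}. The same estimates hold from any initial time. Two solutions with the same datum lie in a common ball on each compact time interval, so the Lipschitz bound, applied on successive short intervals, shows that they coincide. Finally, the existence time depends on the datum only through an upper bound for $M_0$. Thus a solution whose perturbation stays bounded in $H^1$ on a finite interval $[0,T_0)$ extends beyond $T_0$. \qed

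\end{document}
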